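\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\uth}{\underline{\theta}}
\newcommand{\oth}{\bar{\theta}}
\newcommand{\uq}{\underline{q}}
\newcommand{\oq}{\bar{q}}
\newcommand{\J}{\mathcal J}
\newcommand{\Lag}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\zm}{z^{\mathrm m}}
\newcommand{\av}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Screening without Single-Crossing:\\ A Sharp Condition for Continuity and an Exact Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}
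\maketitle

\begin{abstract}
We consider screening problems in which single crossing fails along a
monotone curve. Araujo, Parra and Vieira (2026) give a sufficient
condition for continuity within a class of monotone contracts, and a
sufficient certificate of optimality. We strengthen both theorems and
prove their converses. Where the relaxed solution is in the positive
region, every optimum is continuous if virtual surplus plus any
non-negative multiple of marginal rent has a unique maximizer. The
contracts are unrestricted, and every failure of the condition at a type
produces a jump at that type in some problem. In every configuration, a
contract is optimal among random mechanisms if and only if it has a
certificate, once the multiplier may concentrate near the diagonal.
Lotteries can be strictly profitable even under our continuity
condition, so this converse does not extend to all deterministic optima.
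\end{abstract}

\section{Introduction}

This paper concerns adverse selection with one type and one decision
when the cross derivative $v_{q\theta}$ of the agent's utility changes
sign along a monotone \emph{dividing curve}. Incentive constraints
between distant types can then bind. Two questions about the optimal
contract become difficult: whether it is continuous, and how its
optimality can be verified.

\citet{AM} show that without single crossing the optimum can jump.
\citet{Sch} analyzes monotone solutions when the dividing curve and the
relaxed solution are both monotone. The closest work is \citet{APV},
henceforth APV, who prove two theorems. Their Theorem~1 assumes that the
relaxed solution is increasing and stays in the region $v_{q\theta}>0$,
and that a distortion--rent ratio increases in the decision (their
Assumption~H). It concludes that a contract that is best among the
non-decreasing contracts in that region is continuous. Their Theorem~2
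shows that a finite measure on the binding constraints, with a concave
Lagrangian, certifies global optimality. APV leave open whether a jump
can occur when H fails, whether an optimum can contain a pool that the
dividing curve overtakes before a jump back, whether the certificate has
a converse beyond a family with affine curves and constant curvatures,
and whether lotteries can gain. We answer these four questions.

The economics of continuity is simple. To deter a distant imitator the
principal must create rent for the types in between. If $\lambda$ is the
shadow value of rent at a type, she would like its decision to maximize
virtual surplus plus $\lambda$ times marginal rent. A jump is a tie
between two decisions at some $\lambda$. Assumption~H excludes ties
above the dividing curve, but rent can also be created far below the
curve, and a tie can involve both sides. Our results have three parts.

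\begin{enumerate}[(1)]
\item \emph{Continuity.} At a type where the relaxed solution is in the
positive region, absence of ties makes every optimum continuous
(Theorem~\ref{thm:cont}). The optimum is taken over all implementable
allocations. The relaxed solution need not be monotone, and it may cross
the dividing curve elsewhere. Conversely, every tie is the jump of the
unique optimum of some problem. In particular, Theorem~1 of APV is false
without H.

\item \emph{The class of contracts.} Under the hypotheses of APV alone,
an optimum is continuous if and only if it is non-decreasing, and if and
only if it stays above the dividing curve (Theorem~\ref{thm:class}). So
the overtaken pool never occurs. All three properties can nevertheless
fail under H (Example~\ref{ex:D}).

\item \emph{Duality.} For all configurations of the two curves, and
without concavity, the dual problem has a solution and its value is the
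optimal profit from random mechanisms (Theorem~\ref{thm:dual}). Hence a
contract has a certificate exactly when no random mechanism beats it.
Example~\ref{ex:gap} shows that a random mechanism can beat every
deterministic one, even when there are no ties.
\end{enumerate}

Several of our tools are borrowed. Replacing a decision by its mirror
image across the dividing curve, and comparing the surplus of the two,
is an idea of \citet{Sch}. Our smoothing of a jump is a variant of that
of APV which leaves distant rents unchanged. The sufficiency half of
Theorem~\ref{thm:dual} is the weak-duality argument of APV, who follow
\citet{AB}. For utility linear in the type, multipliers or dual
solutions are obtained by \citet{RC}, \citet{DDT}, \citet{KM} and
\citet{MZ}. There incentive compatibility is convexity of the rent. Here
it is not a local condition, and a maximizing sequence of multipliers
has no evident bound on its mass. We bound second moments instead, and
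pass to the limit as in the proof of the L\'evy--Khintchine formula.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:shape}
treats continuity and Section~\ref{sec:cert} the certificate.
Section~\ref{sec:app} gives an application and Section~\ref{sec:disc}
concludes. Proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

The agent has type $\theta\in\Theta=[\uth,\oth]$, with distribution $P$
and density $p$. A decision $q\in Q=[\uq,\oq]$ and a transfer $t$ give
him $v(q,\theta)-t$ and give the principal $B(q,\theta)+t$. The
\emph{marginal rent} and the \emph{virtual surplus} are
\[
w:=v_\theta,\qquad f:=v+B-\frac{1-P}{p}\,w .
\]
We take $(w,f,p)$ as the primitives, since $v$ and $B$ can be recovered
from them. Participation binds only at $\uth$ when $w>0$. Adding a
constant to $w$, with $f$ fixed, changes nothing below, so we omit that
constant in examples.

\begin{assumption}\label{A1}
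$p$ is continuous and positive, and $f$, $w$, $w_\theta$ are continuous.
\end{assumption}

\subsection*{The principal's problem}

A \emph{mechanism} is a Borel family $\sigma=(\sigma_\theta)$ of
probability measures on $Q$. An \emph{allocation} is a Borel function
$q:\Theta\to Q$, identified with the mechanism $\delta_{q(\theta)}$.
Write $\av{g}{\sigma_\theta}=\int g\,d\sigma_\theta$ and
$y(\theta):=\av{w(\cdot,\theta)}{\sigma_\theta}$. By the envelope theorem
\citep{MS}, the rent is $U(\theta)=\int_{\uth}^\theta y$, profit is
\[
\J(\sigma)=\int_\Theta\av{f(\cdot,\theta)}{\sigma_\theta}\,p(\theta)\,d\theta ,
\]
and $\sigma$ is \emph{implementable} if and only if
\begin{equation}\label{eq:Phi}
\Phi(e,a;\sigma):=\int_a^e\av{w(\cdot,x)}{\sigma_x-\sigma_a}\,dx\ \ge0
\qquad\text{for all }a,e\in\Theta .
\end{equation}
Integrals are oriented. Following APV, the imitated type $a$ is the
\emph{anchor}. Adding the two constraints of a pair $a<e$ gives
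\begin{equation}\label{eq:sum}
\int_a^e\av{w(\cdot,x)}{\sigma_e-\sigma_a}\,dx\ge0 .
\end{equation}
With $L:=\max|w_\theta|$, the left side is at most
$(e-a)(y(e)-y(a))+L(e-a)^2$. Therefore
\begin{equation}\label{eq:semi}
y(\theta)+L\theta\ \text{ is non-decreasing.}
\end{equation}

An \emph{optimum} maximizes $\J$ over all implementable allocations.
Statements about its shape or uniqueness allow a change on a null set.
We write $V$ for the supremum of $\J$ over implementable mechanisms.

\subsection*{Failure of single crossing}

The next assumption is in force except in Sections~\ref{sec:mult}
and~\ref{sec:thm}. It is implied by the hypotheses of Theorem~1 of APV.

\begin{assumption}\label{A2}
$f_q$, $w_q$, $w_{q\theta}$ are continuous, $f(\cdot,\theta)$ is strictly
concave, $w(\cdot,\theta)$ is strictly convex, and $w_{q\theta}\le0$.
\end{assumption}

The dividing curve is $q_0(\theta):=\arg\min_Q w(\cdot,\theta)$ and the
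relaxed solution is $q_1(\theta):=\arg\max_Q f(\cdot,\theta)$. Both are
continuous and $q_0$ is non-decreasing. Moreover,
\begin{equation}\label{eq:dd}
x\mapsto w(z',x)-w(z,x)\ \text{ is non-increasing whenever } z\le z'.
\end{equation}
Let $CS_+:=\{w_q>0\}$. We call a type $\theta$ \emph{positive} if
$(q_1(\theta),\theta)\in CS_+$. The \emph{no-crossing} case is the one in
which all types are positive.

Let $Z(\cdot,\theta)$ be the inverse of $w(\cdot,\theta)$ on
$[q_0(\theta),\oq]$. The \emph{mirror} at $\theta$ of a decision
$z<q_0(\theta)$ is $\zm:=Z(w(z,\theta),\theta)$. It exists if and only if
$w(z,\theta)\le w(\oq,\theta)$.

\subsection{Three ways to change a contract}

Given a Lipschitz function $U$, say that $z\in Q$ is \emph{available} at
$a$ if
\[
U(e)-U(a)\ge\int_a^e w(z,x)\,dx\qquad\text{for all }e\in\Theta .
\]
The set of such pairs $(z,a)$ is closed. An allocation $q$ is
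implementable exactly when $q(a)$ is available at every $a$ for its own
rent.

\begin{lemma}[Selection]\label{lem:avail}
\begin{enumerate}[(a)]
\item An allocation that selects an available decision at every type is
implementable, with rent $U-U(\uth)$.
\item If $z<q_0(a)$ is available at $a$ and has a mirror, the mirror is
available at $a$.
\item If $l<z<u$ and $l,u$ are available at $a$, then
$U(e)-U(a)>\int_a^e w(z,x)\,dx$ for all $e>a$.
\item An optimum exists.
\end{enumerate}
\end{lemma}

Part (d) is standard; see \citet{Car}. The second operation adds one
item to the menu, and the third imposes a floor.

\begin{lemma}[Insertion]\label{lem:insert}
Let $q$ be implementable, $z\in Q$ and $s<t$. Suppose that
$G(\theta):=\int_s^\theta[w(q(x),x)-w(z,x)]\,dx$ vanishes at $t$, is
non-positive on $[s,t]$ and is non-negative elsewhere. Then the
allocation equal to $z$ on $(s,t)$ and to $q$ elsewhere is implementable.
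\end{lemma}

\begin{lemma}[Truncation]\label{lem:trunc}
An implementable allocation $q$ is non-decreasing on every interval on
which $q\ge q_0$. If $q\ge q_0$ on $\Theta$ and $r$ is a non-decreasing
allocation, then $\max\{q,r\}$ is implementable.
\end{lemma}

\section{Continuity and Jumps}\label{sec:shape}

\subsection{A sharp condition}

On $CS_+$ define the distortion--rent ratio $R:=-f_q/w_q$. Consider three
conditions at a positive type $\theta$.
\begin{itemize}
\item[(U)] For every $\lambda\ge0$, $f(\cdot,\theta)+\lambda w(\cdot,\theta)$
has a unique maximizer on $Q$.
\item[(H)] $R(\cdot,\theta)$ is strictly increasing on $[q_1(\theta),\oq]$.
\item[(D)] Every $z<q_0(\theta)$ in $Q$ has a mirror, and
$f(\zm,\theta)>f(z,\theta)$.
\end{itemize}
Condition (H) is the assumption of APV, and (D) is a dominance condition
of the kind used by \citet{Sch}.

\begin{lemma}\label{lem:U}
At a positive type, \textup{(H)} holds if and only if
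$F:=f(Z(\cdot,\theta),\theta)$ is strictly concave, and \textup{(U)} holds
if and only if both \textup{(H)} and \textup{(D)} hold.
\end{lemma}

\begin{theorem}[Continuity]\label{thm:cont}
Let $\tau\in(\uth,\oth)$ be a positive type.
\begin{enumerate}[(i)]
\item Suppose \textup{(U)} holds at $\tau$. In the borderline case
$w(\uq,\tau)=w(\oq,\tau)$, suppose it also holds near $\tau$. Then every
optimum is continuous at $\tau$.
\item Suppose \textup{(U)} fails at $\tau$. Then there is a problem
satisfying Assumptions~\ref{A1} and~\ref{A2}, with types uniform on an
interval around $\tau$ and with the same $Q$, $f(\cdot,\tau)$ and
$w(\cdot,\tau)$, whose unique optimum jumps at $\tau$.
\item If \textup{(D)} holds and \textup{(H)} fails at $\tau$, the problem
in (ii) can be chosen with no crossing, $w_{q\theta}<0$ and
$f_{q\theta}>0$, and with an optimum that is non-decreasing and lies in
$CS_+$.
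\end{enumerate}
\end{theorem}

Thus, the borderline case apart, (U) is necessary and sufficient for the
primitives at a type to guarantee continuity at that type. A particular
problem may of course violate (U) at a shadow value that its optimum
never reaches.

The proof of (i) has two steps. By (D), a decision below the curve can be
exchanged for its mirror at a profit and with no change in any rent. By
(H), a jump above the curve can be split by an inserted decision at a
profit. For (ii) we build a problem whose only relevant constraint is
that of the top type against the bottom type, with the multiplier at
which the tie occurs.

For an instance of (iii), take $Q=[0,4]$, $w(q,\tau)=q^2/2$ and
\[
f(q,\tau)=-\tfrac12q^2-\tfrac12(q-2)^2(q-3)^2 .
\]
Here $f_{qq}\le-\frac12$, the type is positive, (D) is vacuous, and $f+w$
is maximized at $2$ and $3$. The construction gives $C^3$ primitives
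that satisfy every hypothesis of Theorem~1 of APV except H. The unique
optimum lies in their class and jumps from $2$ to $3$.

\subsection{The class of contracts without crossing}

We now keep the hypotheses of APV on the primitives and drop their
restriction on the contract.

\begin{theorem}[No crossing]\label{thm:class}
Suppose that every type is positive and satisfies \textup{(H)}, and that
$q_1$ is non-decreasing. For an optimum $q$ the following are equivalent:
\begin{center}
(a) $q$ is non-decreasing;\quad (b) $q$ is continuous;\quad
(c) $q\ge q_0$;\quad (d) $q\ge q_1$.
\end{center}
If \textup{(D)} holds at every type, every optimum has these properties.
An optimum with these properties is Lipschitz on $\Theta$, provided
$w_{qq}$ is continuous and positive, $R_q$ is continuous and positive on
$CS_+$, and $f_q\,p$ is Lipschitz.
\end{theorem}

The implication from (a) to (c) settles the question in Remark~3.1 of
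APV. Just below the dividing curve the mirror is always better, whether
or not (D) holds. So no optimal pool is overtaken by the curve.

The Lipschitz conclusion cannot be raised to $C^1$, since the optimum in
regime~I of APV has a kink. Its proof uses a perturbation of the kind
introduced by Caffarelli and Lions and developed by \citet{MRZ}. Their
twist hypothesis is single crossing in our setting, so their theorem does
not apply.

Without (D), the four properties can all fail.

\begin{example}[H does not make the optimum continuous]\label{ex:D}
Let types be uniform on $[0,1]$, $Q=[0,2]$, $w=\frac12(q-\theta)^2$, and
\[
f=x-\tfrac1{40}(e^{40x}-1),\qquad x:=q-\theta-\tfrac18 .
\]
Then $q_0=\theta$, $q_1=\theta+\frac18$ and $f_{q\theta}>0$. The ratio
$R=(e^{40x}-1)/(x+\frac18)$ is strictly increasing for $x\ge0$. So the
hypotheses of Theorem~1 of APV hold.

Let $q\ge q_0$ be implementable. The constraint $\Phi(1,0;q)\ge0$ gives
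\[
\int_0^1(q(\theta)-\theta)^2d\theta\ge\int_0^1(q(0)-\theta)^2d\theta\ge\tfrac1{12}.
\]
Since $0\le q-\theta\le x_++\frac18$, we get
$\|x_+\|_{L^2}\ge12^{-1/2}-\frac18>0.16$. Since $f\le-20x_+^2$, this gives
$\J(q)<-0.512$. The constant allocation $\frac18$ has $f\ge-\theta$ and
earns at least $-0.5$. Hence no optimum satisfies (c). By
Theorem~\ref{thm:class}, no optimum is continuous or non-decreasing.
\end{example}

\section{The Certificate}\label{sec:cert}

For the duality theorem we replace Assumption~\ref{A2} by the requirement
that different types have different preferences.

\begin{assumption}\label{A3}
The functions $w(\cdot,\theta)$, for $\theta\in\Theta$, and
$\int_a^e w(\cdot,x)\,dx$, for $a\ne e$, are non-constant on $Q$.
\end{assumption}

This holds whenever $v_{qq\theta}$ has a constant strict sign in the
interior of $Q$, hence in all forty configurations of APV. Nothing is
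assumed about $f$ beyond continuity.

\subsection{Multipliers}\label{sec:mult}

For $a\neq e$, let $\gamma_{ae}(x):=|e-x|$ if $x$ is strictly between $a$
and $e$, and $\gamma_{ae}(x):=0$ otherwise. Let
\[
K(z,a,e):=\int_0^1(1-s)\,w_\theta\bigl(z,a+s(e-a)\bigr)\,ds .
\]
The distributional derivative of $\gamma_{ae}$ satisfies
$-\int y\,d\gamma_{ae}=\int_a^e y-(e-a)y(a)$. Taylor's formula then gives,
for every mechanism,
\begin{equation}\label{eq:taylor}
\Phi(e,a;\sigma)=-\int_\Theta y\,d\gamma_{ae}-(e-a)^2\av{K(\cdot,a,e)}{\sigma_a}.
\end{equation}

\begin{definition}
A \emph{multiplier} is a pair $(\mu,\rho)$. Here $\mu$ is a non-negative
Borel measure on the pairs $a\ne e$ with $\int(e-a)^2d\mu<\infty$, and
$\rho\ge0$ is a Borel function on $\Theta$. We require that
\[
\beta:=\rho+\int\gamma_{ae}\,d\mu ,
\]
extended by zero outside $\Theta$, agree almost everywhere with a function
of bounded variation, which we also denote by $\beta$.
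\end{definition}

The measure $\mu$ prices the global constraints and may have infinite
mass near the diagonal. The function $\rho$ prices local monotonicity, as
in ironing. With $\nu:=(e-a)^2\mu$ and
$\omega(x):=\av{w_\theta(\cdot,x)}{\sigma_x}$, the Lagrangian is
\begin{equation}\label{eq:L}
\Lag(\sigma):=\J(\sigma)-\int_\Theta y\,d\beta-\int_\Theta\rho\,\omega\,dx
-\int\av{K(\cdot,a,e)}{\sigma_a}\,d\nu .
\end{equation}
A finite measure $\mu$ with $\rho=0$ is a multiplier, and then
$\Lag=\J+\int\Phi\,d\mu$ by \eqref{eq:taylor}. This is the Lagrangian of
APV.

The Lagrangian separates across types. Write
$\nu(da,de)=\nu_A(da)\,\nu_a(de)$ and $\eta:=dx+|d\beta|+\nu_A$. Then
$\Lag(\sigma)=\int\av{\D(\cdot,x)}{\sigma_x}\,d\eta$, with the
\emph{collected density}
\[
\D(z,x):=\bigl[f(z,x)p(x)-\rho(x)w_\theta(z,x)\bigr]\frac{dx}{d\eta}
-w(z,x)\frac{d\beta}{d\eta}
-\frac{d\nu_A}{d\eta}\int K(z,x,e)\,\nu_x(de).
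\]
It is bounded, Borel in $x$ and continuous in $z$. The \emph{dual value}
of the multiplier is
\[
\mathcal V(\mu,\rho):=\int_\Theta\max_{z\in Q}\D(z,x)\,d\eta
=\max_\sigma\Lag(\sigma),
\]
where the last maximum is over all mechanisms, implementable or not.

It remains to define the slack in local monotonicity. Let $\sigma$ be
implementable. By \eqref{eq:semi}, $y$ has bounded variation, and we set
$S:=dy-\omega\,dx$. For a smooth allocation $S=w_q\,q'\,dx$. We split the
atoms of $S$ at the value $y(x)$. Let $S^-$ be the atomic measure with
masses $y(x)-y(x^-)$, and let $S^+:=S-S^-$, with the conventions
$y(\uth^-)=y(\uth)$ and $y(\oth^+)=y(\oth)$. Put
\[
\rho^\pm(x):=\beta(x^\pm)-\int\gamma_{ae}(x^\pm)\,d\mu .
\]
Both functions equal $\rho$ almost everywhere.

\begin{lemma}[Weak duality]\label{lem:weak}
For every multiplier and every implementable $\sigma$, the measures
$S^\pm$ and the functions $\rho^\pm$ are non-negative, and
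\[
\Lag(\sigma)-\J(\sigma)=\int\Phi(e,a;\sigma)\,d\mu+\int\rho^+dS^++\int\rho^-dS^- .
\]
\end{lemma}

\subsection{The theorem}\label{sec:thm}

A multiplier is a \emph{certificate} for an implementable $\sigma$ if it
satisfies two conditions.
\begin{enumerate}[(a)]
\item \emph{Slackness.} $\Phi(e,a;\sigma)=0$ for $\mu$-almost every pair,
and $\rho^\pm=0$ $S^\pm$-almost everywhere.
\item \emph{Pointwise maximality.} For $\eta$-almost every $x$, $\sigma_x$
is carried by the maximizers of $\D(\cdot,x)$.
\end{enumerate}

\begin{theorem}[Exact certificate]\label{thm:dual}
Under Assumptions~\ref{A1} and~\ref{A3}, the value $V$ is attained, and
\[
V=\min_{(\mu,\rho)}\mathcal V(\mu,\rho)=\inf_{\mu\text{ finite}}\mathcal V(\mu,0).
\]
An implementable mechanism, in particular an implementable allocation,
has a certificate if and only if it earns $V$. Every minimizing
multiplier certifies every such mechanism.
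\end{theorem}

Theorem~2 of APV gives sufficiency for finite $\mu$, $\rho=0$ and strictly
concave $\D$. The main point here is that the minimum is attained. A
random mechanism built from a quadratic scoring rule has slack of order
$(e-a)^2$ in every constraint, and this bounds the second moments of
nearly optimal measures. A second test mechanism bounds the variation of
$\beta$. In the limit, the mass that reaches the diagonal becomes $\rho$.

\begin{remark}[Finite measures need not attain the minimum]
Let types be uniform and $w=q$. Let $q^*$ be continuous, non-decreasing
and interior to $Q$, with disjoint maximal pools $I_1,I_2,\dots$ Choose a
$C^1$ function $b\ge0$ that vanishes outside the interiors of the pools,
with $\max_{I_n}b=|I_n|/n$. Let
$fp=-\frac12(q-q^*(\theta))^2+b'(\theta)q$. Then $(0,b)$ certifies $q^*$.
By (b), every certificate has $\beta=b$. By (a), its measure is carried
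by $\bigcup_n I_n^2$. If $\rho=0$, it follows that $\mu(I_n^2)\ge1/n$, so
$\mu$ is infinite.
\end{remark}

\subsection{Random mechanisms}

By Theorem~\ref{thm:dual}, an optimum lacks a certificate exactly when
lotteries are profitable. This can happen under all the hypotheses of
Section~\ref{sec:shape}. \citet{Str} shows that under single crossing a
gain from lotteries requires bunching. In the next example the relaxed
solution is strictly increasing, and only global constraints prevent its
implementation.

\begin{example}[Lotteries gain under (U)]\label{ex:gap}
Let $\Theta=[0,1]$, $Q=[0,3]$ and $I=[0.499,0.504]$. Fix a smooth
non-increasing $g\ge0$ that vanishes on $[0.502,1]$, with
$\int_{1/2}^1g=1$. Let $0<p_n\le2$ be smooth densities with $p_n\ge1$
outside $I$ and $p_n\le1/n$ on $[0.5,0.502]$. Set
\[
w=\tfrac12(q-\theta)^2+n\,g(\theta)(q-2)_+^4,\qquad
f=-\tfrac12\bigl(q-\theta-\tfrac14\bigr)^2-n\,g(\theta)(q-2)_+^4 .
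\]
Then $q_0=\theta$, $q_1=\theta+\frac14$ and $w_{q\theta}<0<f_{q\theta}$.
Up to a function of $\theta$, $f=q/4-w$. Hence $R=1-1/(4w_q)$, and (H)
and (D) hold at every type. The relaxed value is zero.

\emph{A mechanism.} We have $\Phi(e,a;q_1)=(e-a)^2/8-(e-a)^3/6$. This is
at least $-1/24$, and it is negative only if $a<\frac14$ and $e>\frac34$.
Let $r=2$ on $[0,\frac12)$ and $r=3$ on $[\frac12,1]$. Then $r$ is
implementable, and on the pairs just named
$\Phi(e,a;r)\ge n\int_{1/2}^1g=n$. Since $\Phi$ is linear in the
mechanism, $(1-\frac1n)\delta_{q_1}+\frac1n\delta_r$ is implementable. It
earns $\J(r)/n\ge-4/n$.

\emph{Allocations.} Let $q^n$ be an optimum, which is non-decreasing by
Theorem~\ref{thm:class}. Suppose that its profit tends to zero along a
subsequence. By Helly's theorem we may assume that $q^n$ converges
pointwise to a non-decreasing $q$. Then $q=q_1$ almost everywhere outside
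$I$, hence everywhere on $(0,1)\setminus I$. Take $a=0.05$ and $e=0.95$.
For large $n$ we have $q^n\le2$ on $[a,e]$, and on that range of decisions
$w=\frac12(q-\theta)^2\in[0,2]$. Therefore
\[
\lim_n\Phi(e,a;q^n)\le\Phi(e,a;q_1)+2|I|=-0.02025+0.01<0,
\]
a contradiction. So the deterministic profit stays bounded away from zero
while $V\to0$. For large $n$ no optimum has a certificate.
\end{example}

One further condition rules this out.

\begin{proposition}\label{prop:nogap}
Suppose that every type is positive and satisfies \textup{(U)}, and that
$w_{q\theta}/w_q$ is non-decreasing in $q$ on $CS_+$. Then the optimum is
unique, continuous and non-decreasing, and it has a certificate.
\end{proposition}

The proof replaces a lottery by the decision with the same marginal rent.
That step is not new: conditions of this kind are used against lotteries
by \citet{Jul} and \citet{Sch}, and the monotonicity of $w_{q\theta}/w_q$
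is the cross-curvature condition of \citet{FKM}. What
Theorem~\ref{thm:dual} adds is the existence of the certificate, without
knowledge of the contract or of its binding constraints.

\section{Application}\label{sec:app}

The procurement problem of \citet{Sch} has $\Theta=[\frac14,\frac12]$ and
\[
v=-\theta q-\frac{q^2}{2\theta}+\frac{\theta}{10},\qquad B=\frac{21\,\theta q}{10}.
\]
APV solve it for uniform types, by computing a candidate and verifying a
certificate with interval arithmetic. Let $p$ instead be any continuous
positive density, and let $Q=[0,\oq]$ with $\oq\ge\frac12$. With
$k:=\theta+(1-P)/p$,
\[
w_q=\frac{q-\theta^2}{\theta^2},\qquad f_q=\frac\theta{10}-k\,w_q,\qquad
\frac{w_{q\theta}}{w_q}=-\frac2\theta\cdot\frac{q}{q-\theta^2}.
\]
Every type is positive, and $R=k-\theta/(10w_q)$ increases in $q$. The
mirror $\zm=2\theta^2-z$ lies in $Q$ and raises $f$ by
$\theta(\zm-z)/10$. The last ratio in the display increases in $q$ on
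$CS_+$. So Proposition~\ref{prop:nogap} applies: for every such density
the optimum is unique, continuous, non-decreasing and certified. Since
$w$ changes sign here, this concerns the problem with participation
imposed at $\uth$ only. As in APV, its solution solves the original
problem whenever the rent is non-negative.

\section{Discussion}\label{sec:disc}

Continuity at a positive type is decided by ties in $f+\lambda w$, and the
existence of a certificate is decided by the value of lotteries.
Example~\ref{ex:gap} shows that these are different matters.

Some questions remain. We do not describe the optimum after it leaves
$CS_+$, as it does in Example~\ref{ex:D}. In the borderline case of
Theorem~\ref{thm:cont}(i) we use (U) on a neighborhood of the type.
Finally, Proposition~\ref{prop:nogap} is only a sufficient condition, and
we do not characterize the primitives for which lotteries are
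unprofitable.

\appendix
\section{Proofs}\label{app}

\subsection{Changing a contract}

\begin{proof}[Proof of Lemma~\ref{lem:avail}]
(a) Let $r$ be the selection. The function
$e\mapsto U(e)-\int_a^e w(r(a),x)\,dx$ is minimized at $a$. So
$U'(a)=w(r(a),a)$ at every interior point of differentiability. The rent
of $r$ is therefore $U-U(\uth)$, and availability is \eqref{eq:Phi}.

(b) By \eqref{eq:dd}, $w(\zm,x)-w(z,x)$ is non-increasing in $x$, and it
vanishes at $a$. Its oriented integral from $a$ to any $e$ is
non-positive.

(c) For $e>a$ the function $\int_a^e w(\cdot,x)\,dx$ is strictly convex.

(d) The rents of a maximizing sequence $q^n$ are uniformly Lipschitz, so
we may assume that they converge uniformly to some $U$. Every cluster
point of $q^n(\theta)$ is available at $\theta$ for $U$. Let $q(\theta)$
be a Borel selection of the maximizers of $f(\cdot,\theta)$ among the
available decisions. By (a) and Fatou's lemma, $q$ is an optimum.
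\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
The new rent is $\tilde U=\max\{U,U-G\}$, and
$(U-G)(\theta)=U(s)+\int_s^\theta w(z,x)\,dx$. At $a\notin(s,t)$ the
minorant $U$ touches $\tilde U$, so $q(a)$ remains available. At
$a\in(s,t)$ the minorant $U-G$ touches $\tilde U$, so $z$ is available.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
If $a<e$ and $q(a)>q(e)\ge q_0(e)$, then $w(q(e),x)<w(q(a),x)$ for all
$x\le e$, contrary to \eqref{eq:sum}. This is the first claim.

The allocation $\hat q:=\max\{q,r\}$ is non-decreasing and at least
$q_0$. For $x<a$ we thus have $w(\hat q(a),x)\ge w(\hat q(x),x)$, which
gives the constraints with $e<a$. For $e>a$, put $z:=\hat q(a)$ and
$b:=\sup\{x\ge a:q(x)\le z\}$. On $[a,b)$ we have
$q_0\le q\le z\le\hat q$, so the integrand of $\Phi(e,a;\hat q)$ is
non-negative there. If $e>b$, then $z$ lies weakly between two decisions
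available at $b$: $q(b^+)$ and $q(b^-)$, or $q(b^+)$ and $q(a)$ if $b=a$.
By Lemma~\ref{lem:avail}(c),
\[
\int_b^e w(z,x)\,dx\le\int_b^e w(q(x),x)\,dx\le\int_b^e w(\hat q(x),x)\,dx .\qedhere
\]
\end{proof}

\subsection{Shape}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
We omit $\theta$. On $(q_0,q_1]$, $f_q\ge0$ is strictly decreasing and
$w_q>0$ is increasing, so $R$ is strictly increasing there. Since
$F'=-R\circ Z$, the first claim follows.

Under (D), every maximizer of $f+\lambda w$ lies in $[q_0,\oq]$. Under
(H), $F(y)+\lambda y$ is strictly concave. Together these give (U).

Conversely, assume (U) and let $z(\lambda)$ be the maximizer. It is
continuous, $z(0)=q_1$, and $w(z(\lambda))$ is non-decreasing. If
$q_0<q_1$, then $z(\lambda)$ never equals $q_0$, so it stays above $q_0$.
If $q_0=q_1$, positivity forces $q_0=\uq$. In both cases $z(\lambda)$ is
non-decreasing and at least $q_1$. It equals $\oq$ once
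$\lambda>\max_{[q_1,\oq]}R$, so its range is $[q_1,\oq]$. At interior
values $R(z(\lambda))=\lambda$, which gives (H). Letting
$\lambda\to\infty$ shows that $w\le w(\oq)$, so all mirrors exist. If
$\zm\le q_1$, then $f(\zm)>f(z)$ because $f$ increases up to $q_1$.
Otherwise $\zm=z(\lambda)$ for some $\lambda$, and $f(\zm)>f(z)$ follows
from uniqueness and $w(\zm)=w(z)$.
\end{proof}

\begin{lemma}\label{lem:nojump}
Let \textup{(H)} hold at a positive type $\tau\in(\uth,\oth)$. An optimum
with $q\ge q_0$ at all types near $\tau$ is continuous at $\tau$.
\end{lemma}

\begin{proof}
Near $\tau$ we have $q=Z(y,\cdot)$. By \eqref{eq:semi}, the limits
$l:=q(\tau^-)$ and $u:=q(\tau^+)$ exist, and
$q_0(\tau)\le l\le q(\tau)\le u$. Both limits are available at $\tau$.
Suppose $l<u$. Fix $z\in(l,u)$ and let
$G(\theta):=\int_\tau^\theta[w(q(x),x)-w(z,x)]\,dx$.

For $\theta>\tau$, $G(\theta)>0$ by Lemma~\ref{lem:avail}(c). For
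$\theta<\tau$, availability of $l$ gives
$G(\theta)\ge\int_\theta^\tau[w(z,x)-w(l,x)]\,dx$, which is positive
because $z>l\ge q_0(x)$. The integrand of $G$ has left limit $-A_-$ and
right limit $A_+$ at $\tau$, where
\[
A_-:=w(z,\tau)-w(l,\tau)>0,\qquad A_+:=w(u,\tau)-w(z,\tau)>0 .
\]
For small $\varepsilon$, the set $\{G<\varepsilon\}$ is therefore an
interval $(s,t)$ with $\tau-s\sim\varepsilon/A_-$ and
$t-\tau\sim\varepsilon/A_+$. By Lemma~\ref{lem:insert} we may insert $z$
on $(s,t)$. Profit changes by
\[
\varepsilon\,p(\tau)\left[\frac{f(z,\tau)-f(l,\tau)}{A_-}
-\frac{f(u,\tau)-f(z,\tau)}{A_+}\right]+o(\varepsilon).
\]
The bracket is positive because $F$ is strictly concave. This contradicts
optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
\emph{(i)} We first show that (D) holds near $\tau$. In the borderline
case this follows from Lemma~\ref{lem:U}. Otherwise (D) at $\tau$ gives
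$w(\uq,\tau)<w(\oq,\tau)$, so all mirrors exist near $\tau$. Suppose that
$\theta_n\to\tau$, $z_n<q_0(\theta_n)$ and
$f(\zm_n,\theta_n)\le f(z_n,\theta_n)$. Then $\zm_n>q_1(\theta_n)$. Along
a subsequence $z_n\to z$ and $\zm_n\to z'$, with
\[
w_q(z,\tau)\le0<w_q(z',\tau),\qquad w(z,\tau)=w(z',\tau),\qquad
f(z',\tau)\le f(z,\tau).
\]
So $z'$ is the mirror of $z$, contrary to (D) at $\tau$.

Given an optimum, replace $q(\theta)$ by its mirror at all types near
$\tau$ where $q(\theta)<q_0(\theta)$. By Lemma~\ref{lem:avail}(a,b) the
result is implementable, and by (D) it raises $f$ at each such type.
These types therefore form a null set, and Lemma~\ref{lem:nojump} applies
to the modified optimum.

\emph{(ii)} Translate so that $\tau=0$, and write $f^*:=f(\cdot,0)$ and
$\varphi:=w(\cdot,0)$. Choose $\lambda>0$ such that
$h:=f^*+\lambda\varphi$ has several maximizers. Let $l<u$ be the smallest
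and the largest, and let $m:=(\varphi(u)-\varphi(l))/(u-l)$.

We need a smooth non-decreasing function $k$ with $k(0)=0$, and compact
non-degenerate intervals $I\subset\Theta'$, such that $0$ is an endpoint
of $I$, $0$ is interior to $\Theta'$, and
\begin{equation}\label{eq:means}
k\text{ has mean }m\text{ on }I\text{ and mean }\varphi'(l)\text{ on }\Theta'.
\end{equation}
If $m\ne0$, take $k(\theta)=\theta$ and let $I$ have endpoints $0$ and
$2m$. If $m=0$, take $I=[0,1]$ and a $k$ that vanishes on $I$ and is
unbounded in both directions. Start from an interval containing $I$ in
its interior, and extend it on one side until the mean of $k$ is
$\varphi'(l)$. This gives $\Theta'$.

Choose $C^3$ functions $T_1,T_2\ge0$ on $\Theta'$. The first is positive
in the interior of $I$ and zero outside $I$. The second is zero on $I$
and positive outside it. Let types be uniform on $\Theta'$, and set
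\begin{align*}
\tilde w(q,\theta)&:=\varphi(q)-k(\theta)q,\\
\tilde f(q,\theta)&:=f^*(q)+\lambda k(\theta)q-T_1(\theta)(u-q)_+^4-T_2(\theta)(q-l)_+^4 .
\end{align*}
Assumptions~\ref{A1} and~\ref{A2} hold, and the primitives at $0$ are
unchanged. Let $q^*=u$ in the interior of $I$ and $q^*=l$ elsewhere. The
function
\[
\int_{\min I}^\theta[\tilde w(l,x)-\tilde w(u,x)]\,dx=(u-l)\int_{\min I}^\theta(k-m)
\]
is convex and vanishes at both ends of $I$. By Lemma~\ref{lem:insert},
applied to the constant allocation $l$, $q^*$ is implementable.

By \eqref{eq:means}, $l$ minimizes the convex function
$\int_{\Theta'}\tilde w(\cdot,x)\,dx$. For any implementable $q$, the
constraint of the top type against the bottom type thus gives
\begin{equation}\label{eq:rent}
\int_{\Theta'}\tilde w(q(x),x)\,dx\ge\int_{\Theta'}\tilde w(l,x)\,dx
=\int_{\Theta'}\tilde w(q^*(x),x)\,dx .
\end{equation}
For almost every $\theta$, $q^*(\theta)$ is the unique maximizer of
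\[
\tilde f+\lambda\tilde w=h(q)-T_1(\theta)(u-q)_+^4-T_2(\theta)(q-l)_+^4 .
\]
Integrating and using \eqref{eq:rent} shows that $q^*$ is the unique
optimum. It jumps at $0$.

\emph{(iii)} Let $z_0$ be the maximizer of $f^*$. By (D), $l\ge q_0(0)$.
Since $h$ is strictly increasing on $[q_0(0),z_0]$, in fact $l\ge z_0$.
Hence
\[
0<\varphi'(z_0)\le\varphi'(l)<m<\varphi'(u).
\]
Fix $\delta>0$ so small that the maximizer $z_\delta\le z_0$ of
$f^*(q)-\lambda\delta q$ has $\varphi'(z_\delta)>0$. Take $I=[0,1]$ and a
smooth $k$ on $(-\infty,1]$ with $k'>0$, $k(0)=0$,
$-\delta<k<\varphi'(u)$, and mean $m$ on $I$. The mean of $k$ on $[-T,1]$
starts from $m$ at $T=0$ and becomes negative as $T\to\infty$. So
\eqref{eq:means} holds with $\Theta'=[-T,1]$ for some $T>0$. Take
$T_1=N\theta_+^4$ and $T_2=(-\theta)_+^4$. Then
$\tilde w_{q\theta}<0<\tilde f_{q\theta}$. The optimum is $l$ on $[-T,0)$
and $u$ on $[0,1]$, and it lies in $CS_+$.

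It remains to make every type positive, that is,
$\varphi'(\tilde q_1(\theta))>k(\theta)$. For $\theta\le0$ this follows
from $\tilde q_1\ge z_\delta$ and $k\le0$. For $\theta\ge0$ we have
$\tilde q_1\ge z_0$, so it holds on an interval $[0,\theta_0]$ that does
not depend on $N$. On $[\theta_0,1]$, $\min\{\tilde q_1,u\}\to u$
uniformly as $N\to\infty$, and $\varphi'(u)>k(1)$. So it holds there for
large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Since $q_1\ge q_0$, (d) implies (c).

\emph{(c) implies (a), (b) and (d).} At the null set of types where
$q<q_0$, select the largest available decision. By closedness it is at
least $q_0$. The resulting optimum is non-decreasing by
Lemma~\ref{lem:trunc} and continuous in the interior by
Lemma~\ref{lem:nojump}. At the two ends we take limits. Finally,
$\max\{q,q_1\}$ is implementable and raises $f$ wherever $q<q_1$, so (d)
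holds. Under (D), passing to mirrors as in Theorem~\ref{thm:cont}(i)
shows that every optimum satisfies (c).

\emph{Each of (a) and (b) implies (c).} There is $\delta>0$ such that
$w(z,\theta)<w(q_1(\theta),\theta)$ whenever
$q_0(\theta)-\delta\le z<q_0(\theta)$. Otherwise compactness gives a type
with $w_q(q_0,\theta)\le0$ and $w(q_0,\theta)\ge w(q_1,\theta)$. Then
$q_1=q_0$, and that type is not positive. Each such $z$ has a mirror
below $q_1(\theta)$, which has a larger virtual surplus. By
Lemma~\ref{lem:avail},
\begin{equation}\label{eq:band}
g:=q-q_0\notin[-\delta,0)\quad\text{almost everywhere.}
\end{equation}

Under (a) or (b) we may take $q$ c\`adl\`ag and without downward jumps.
This version is implementable, by closedness of availability. Suppose
$g(a)\ge0>g(b)$ with $a<b$. Fix $0<\delta'<\min\{\delta,-g(b)\}$ and let
$b'$ be the first type after $a$ with $g(b')\le-\delta'$. The left limit
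of $g$ at $b'$ is $-\delta'$, contrary to \eqref{eq:band}. So $\{g<0\}$ is
an initial interval. Suppose it has a right end $\tau>\uth$.

By \eqref{eq:band} and right continuity, $g\le-\delta$ on $[\uth,\tau)$.
For sufficiently close $a<e$ in that interval we then have
$q(e)\le q_0(a)$, and \eqref{eq:sum} excludes $q(a)<q(e)$. So $q$ is
non-increasing there, and $q<z:=q_0(\uth)\le q_1$. Replacing $q$ by $z$
on $[\uth,\tau)$ strictly raises profit. If $\tau=\oth$, the constant
allocation $z$ gives a contradiction. If $\tau<\oth$, we check that the
new allocation is implementable.

Only pairs on opposite sides of $\tau$ matter. The decisions
$l:=q(\tau^-)$ and $u:=q(\tau)$ are available at $\tau$, and
$l<z\le q_0(\tau)\le u$. Anchors below $\tau$ are covered by
Lemma~\ref{lem:avail}(c). Let $e<\tau\le a$. The new slack is
\[
\Phi(\tau,a;q)+\int_e^\tau[w(q(a),x)-w(z,x)]\,dx .
\]
By Lemma~\ref{lem:trunc} and \eqref{eq:semi},
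$w(q(a),\tau)\ge w(u,\tau)\ge w(l,\tau)\ge w(z,\tau)$. By \eqref{eq:dd}
the integrand is non-negative. This contradicts optimality, so (c) holds.

\emph{The Lipschitz bound.} Let $q$ satisfy (a)--(d). Below, $c$ and $C$
denote positive constants that do not depend on $s,t$. Choose $\delta>0$
such that $w_q(z,x)\ge c$ whenever $z\ge q_1(s)$ and $x\le s+2\delta$. Fix
$s<t\le s+\delta$ and put $\Delta:=q(t)-q(s)$. Choose
$z=\alpha q(s)+(1-\alpha)q(t)$, with $\alpha\in[0,1]$, so that the
function $G$ of Lemma~\ref{lem:insert} vanishes at $t$. We claim that
\begin{equation}\label{eq:camp}
\int_s^t|q-z|\le C(t-s)^2 .
\end{equation}

On $[\uth,t+\delta]\cap\Theta$ the integrand of $G$ has the sign of $q-z$,
so the sign conditions of Lemma~\ref{lem:insert} hold there. For
$e\ge t+\delta$, uniform convexity of $w$ gives
\[
G(e)\ge\alpha[\Phi(e,s;q)-\Phi(t,s;q)]+(1-\alpha)\Phi(e,t;q)
+c\,\delta\,\alpha(1-\alpha)\Delta^2 .
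\]
Also $\Phi(t,s;q)=\int_s^t[w(z,x)-w(q(s),x)]\,dx\le C(1-\alpha)\Delta(t-s)$.
Hence $G(e)\ge\alpha(1-\alpha)\Delta\,[c\delta\Delta-C(t-s)]$. If the
bracket is negative, \eqref{eq:camp} is immediate. Otherwise $z$ can be
inserted. With $\lambda:=R(z,s)p(s)$, optimality and $G(t)=0$ give
\begin{align*}
0&\le\int_s^t\!\int_z^{q(x)}\bigl[\lambda-R(\xi,x)p(x)\bigr]w_q(\xi,x)\,d\xi\,dx\\
&\le C(t-s)\int_s^t|q-z|-c\int_s^t|q-z|^2 .
\end{align*}
The Cauchy--Schwarz inequality now yields \eqref{eq:camp}.

With $t=s+2d$, \eqref{eq:camp} gives
$0\le d^{-2}\int_s^{s+d}[q(x+d)-q(x)]\,dx\le4C$. The middle term is the
derivative in $s$ of $d^{-2}\int_0^d\!\int_0^d q(s+a+b)\,da\,db$. These
averages converge to $q$ as $d\to0$, so $q$ is Lipschitz.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
By \eqref{eq:semi}, the singular part of $dy$ and both halves of each jump
of $y$ are non-negative. Where $y$ is differentiable,
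$\Phi(e,a;\sigma)/(e-a)^2\to\frac12(y'(a)-\omega(a))$ as $e\to a$. Hence
$S^\pm\ge0$. Since $\beta\ge\int\gamma_{ae}\,d\mu$ almost everywhere,
Fatou's lemma gives $\rho^\pm\ge0$ everywhere.

For every $x\in\Theta$,
\[
y(x)=y(\uth)+\int_{\uth}^x\omega+S^+([\uth,x))+S^-([\uth,x]).
\]
So, for any $b$ of bounded variation that vanishes outside $\Theta$,
Fubini's theorem gives
\[
-\int_\Theta y\,db=\int b\,\omega\,dx+\int b(x^+)\,dS^++\int b(x^-)\,dS^- .
\]
Use this with $b=\beta$ in \eqref{eq:L} and with $b=\gamma_{ae}$ in
\eqref{eq:taylor}. Integrate the second identity against $\mu$ and
subtract it from the first. All terms are finite, because $\nu$ is finite
and $\int\gamma_{ae}(x^\pm)\,d\mu\le\beta(x^\pm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By Lemma~\ref{lem:weak}, every implementable $\sigma$ and every multiplier
satisfy
\[
\J(\sigma)\le\Lag(\sigma)\le\mathcal V(\mu,\rho).
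\]
The first inequality is an equality exactly under (a), and the second
exactly under (b). It is therefore enough to show that $V$ is attained,
that finite measures approach it, and that some multiplier has
$\mathcal V\le V$.

\emph{Step 1: finite measures.} Identify mechanisms, up to null sets, with
the measures on $Q\times\Theta$ whose second marginal is Lebesgue measure.
They form a convex, weakly compact set. Let $M$ be the convex cone of
measures on $\Theta^2$ with a continuous non-negative density, in the
uniform topology of the densities. The functional $\J+\int\Phi\,d\mu$ is
affine and continuous in each of $\sigma$ and $\mu\in M$. For such a
functional on two convex sets, one of them compact, the minimax equality
holds \citep{Sion}. Thus
\[
\inf_{\mu\in M}\mathcal V(\mu,0)
=\max\{\J(\sigma):\Phi(\cdot,\cdot\,;\sigma)\ge0\text{ a.e. on }\Theta^2\}.
\]

Let $\sigma$ attain this maximum, with rent $U$. Since $\Phi$ is
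continuous in $e$, for almost every $a$ the lottery $\pi=\sigma_a$
satisfies
\[
U(e)-U(a)\ge\int_a^e\av{w(\cdot,x)}{\pi}\,dx\qquad\text{for all }e .
\]
The pairs $(a,\pi)$ with this property form a compact set. Its projection
is dense in $\Theta$, hence equal to $\Theta$. Redefining $\sigma$ on a
Borel null set by a Borel selection makes it implementable. So the maximum
is $V$ and is attained.

Choose $\mu_n\in M$ whose Lagrangians satisfy $\Lag_n\le V+1/n$ on all
mechanisms. Let $\nu_n$ and $\beta_n$ be the associated objects. Each
$\beta_n$ is Lipschitz on $\mathbb R$.

\emph{Step 2: a bound on $\nu_n$.} Let $\pi_0$ be the uniform distribution
on $Q$, and let $\|\cdot\|$ be the norm of $L^2(\pi_0)$. Put
\[
\hat w_x:=w(\cdot,x)-\av{w(\cdot,x)}{\pi_0},\qquad
\hat v_\theta:=\int_{\uth}^\theta\hat w_x\,dx .
\]
Fix $\varepsilon>0$ with $\varepsilon|\hat w|\le1$ and
$\varepsilon|\hat v|\le1$. For the mechanism
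$\sigma^0_\theta:=(1+\varepsilon\hat v_\theta)\pi_0$,
\[
\Phi(e,a;\sigma^0)=\varepsilon\int_a^e\!\int_Q\hat w_x(\hat v_x-\hat v_a)\,d\pi_0\,dx
=\frac\varepsilon2\|\hat v_e-\hat v_a\|^2 .
\]
The ratio $\|\hat v_e-\hat v_a\|/|e-a|$ extends continuously to
$\Theta^2$, with value $\|\hat w_a\|$ on the diagonal. It is positive by
Assumption~\ref{A3}. Hence $\Phi(e,a;\sigma^0)\ge c(e-a)^2$ for some
$c>0$, and
\[
c\,\nu_n(\Theta^2)\le\Lag_n(\sigma^0)-\J(\sigma^0)\le V+1-\J(\sigma^0).
\]

\emph{Step 3: a bound on $\beta_n$.} Let
$\sigma^n_x:=(1-\varepsilon\operatorname{sgn}(\beta_n'(x))\,\hat w_x)\pi_0$.
The constant mechanism $\pi_0$ has $\Phi\equiv0$, so
$\Lag_n(\pi_0)=\J(\pi_0)$. By \eqref{eq:L} and Step~2,
\[
V+1-\J(\pi_0)\ge\Lag_n(\sigma^n)-\Lag_n(\pi_0)
\ge\varepsilon\int_\Theta|\beta_n'(x)|\,\|\hat w_x\|^2dx-C,
\]
with $C$ independent of $n$. Since $\min_x\|\hat w_x\|>0$, the total
variations of the $\beta_n$ are bounded.

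\emph{Step 4: the limit.} Along a subsequence, $\nu_n$ converges weakly to
a finite measure $\bar\nu$ on $\Theta^2$, $\beta_n$ converges in $L^1$ to
a function $\beta$ of bounded variation, and $d\beta_n\to d\beta$ weakly.
Let $\mu:=(e-a)^{-2}\bar\nu$ off the diagonal, and let $\zeta$ be the
restriction of $\bar\nu$ to the diagonal, viewed as a measure on $\Theta$.
For continuous $\phi$,
\[
\int\phi\,\beta_n\,dx=\int\!\!\int_0^1(1-s)\,\phi\bigl(a+s(e-a)\bigr)\,ds\,d\nu_n .
\]
The inner integral is continuous on $\Theta^2$ and equals $\phi(a)/2$ on
the diagonal. In the limit,
\[
\beta\,dx=\Bigl(\int\gamma_{ae}\,d\mu\Bigr)dx+\tfrac12\zeta .
\]
So $\frac12\zeta$ has a density $\rho\ge0$, and $(\mu,\rho)$ is a
multiplier with this $\beta$.

Let $q$ be any continuous allocation. Then
\[
\Lag_n(q)=\J(q)-\int w(q(x),x)\,d\beta_n-\int K(q(a),a,e)\,d\nu_n .
\]
The integrands are continuous and $K(z,a,a)=\frac12w_\theta(z,a)$. So
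$\Lag_n(q)$ converges to the Lagrangian $\Lag(q)$ of $(\mu,\rho)$, and
$\Lag(q)\le V$. By Lusin's theorem, a Borel selection of maximizers of
$\D(\cdot,x)$ is the $\eta$-almost everywhere limit of continuous
allocations. Bounded convergence gives $\mathcal V(\mu,\rho)\le V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nogap}]
Let $\sigma$ be implementable and put $r(a):=Z(y(a),a)$, which is defined
by (D). Fix $a$, and obtain $\sigma'_a$ from $\sigma_a$ by replacing the
decisions below $q_0(a)$ by their mirrors. We claim that
\begin{equation}\label{eq:jensen}
\av{w(\cdot,x)}{\sigma_a}\ge\av{w(\cdot,x)}{\sigma'_a}\ge w(r(a),x)
\qquad\text{for }x>a,
\end{equation}
and that both inequalities are reversed for $x<a$.

The first inequality and its reversal follow from \eqref{eq:dd}. For the
second, the derivative of $w(Z(\cdot,a),x)$ is $w_q(z,x)/w_q(z,a)$,
evaluated at $z=Z(\cdot,a)$. Where the numerator is positive, this ratio
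equals $\exp\int_a^x(w_{q\theta}/w_q)(z,s)\,ds$. It is thus non-decreasing
in $z$ for $x>a$ and non-increasing for $x<a$. The numerator can be
non-positive only for $x>a$ and on an initial range of $z$, and there the
ratio is non-positive and increasing. So $w(Z(\cdot,a),x)$ is convex for
$x>a$ and concave for $x<a$, and Jensen's inequality proves the claim.

Integrating \eqref{eq:jensen} shows that $r(a)$ is available at $a$ for
the rent of $\sigma$. Hence $r$ is implementable. By (D) and the strict
concavity of $F$,
\[
\av{f(\cdot,a)}{\sigma_a}\le\av{f(\cdot,a)}{\sigma'_a}\le f(r(a),a),
\]
with equality throughout only if $\sigma_a=\delta_{r(a)}$. So every
optimum earns $V$, and has a certificate by Theorem~\ref{thm:dual}.
Moreover, every mechanism that earns $V$ agrees almost everywhere with an
implementable allocation $r\ge q_0$. Applied to the equal mixture of two
optima, this gives uniqueness. Monotonicity and continuity follow from
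Lemmas~\ref{lem:trunc} and~\ref{lem:nojump}.
\end{proof}

\end{document}
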